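\documentclass{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\then}{\triangleright}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{(weak) Calibration is Unconditionally Hard:\\ the Sharp Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that weak calibration over $d$ outcomes, at precision $\eps$ and rate $\alpha$, takes
$\alpha^{-2}(1/\eps)^{(1-\alpha/2\pm o(1))d}$ rounds. Here $o(1)\to0$ as $d\to\infty$ and $\eps\to0$, with no relation between the two, uniformly in $\alpha\in(0,2)$. Thus every nontrivial rate takes exponential time at some constant precision, and no complexity assumption is needed. For fixed $d$ the number of rounds is $\Theta(\eps^{-\lfloor(1-\alpha/2)d\rfloor})$ whenever $(1-\alpha/2)d$ is a non-integer greater than $2$.
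\end{abstract}

\section{Introduction}

A forecaster who announces a $30\%$ chance of rain on many days should see rain on about $30\%$ of them. This requirement, called \emph{calibration}, goes back to \cite{Daw82}. A randomized forecaster can meet it on every sequence of outcomes \cite{FV98}. A deterministic forecaster can meet a smoothed version, \emph{weak calibration}, in which forecasts within distance $\eps$ of each other may be pooled \cite{KF08}.

Hazan and Kakade \cite{HK12} gave evidence that weak calibration over $d$ outcomes is expensive. Their main theorem turns a forecaster with rate $F$ on $d^2$ outcomes, at precision $\eps<d^{-3}$, into a $(4F+22d\eps^{1/3})$-Nash equilibrium of a $d\times d$ game. They deduced that rate $\eps^c$ in time polynomial in $d$ and $1/\eps$ would put $PPAD$ in $RP$. They also asked how many rounds are needed when computation is free.

For randomized forecasters this question is now well understood in high dimension. Peng \cite{Pen25} and Fishelson, Golowich, Mohri and Schneider \cite{FGMS25} proved that no bound polynomial in $d$ and $1/\alpha$ suffices for error $\alpha$. According to \cite{Tan26}, Zou has shown that the answer is $d^{(2+o(1))/\alpha}$ when $d$ is large in terms of $\alpha$. These lower bounds transfer to weak calibration by randomized rounding, at a cost of $\eps$ in the error, so they already remove the complexity assumption from the deduction in \cite{HK12}. At a constant rate, however, this route gives only a polynomial in $d$, since randomized forecasters succeed in $d^{O(1/\alpha)}$ rounds \cite{FM26}.

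We prove that weak calibration is exponentially hard at every nontrivial rate, and we find the exponent. Our main result, Theorem~\ref{thm:main}, has the following consequence.

\begin{Cor}\label{cor:intro}
Fix $\alpha\in(0,2)$ and $c<1-\alpha/2$. There are constants $\eps_0>0$ and $d_0$ such that, for all $\eps\le\eps_0$ and $d\ge d_0$, every algorithm that attains weak calibration rate $\alpha$ at precision $\eps$ uses at least $(1/\eps)^{cd}$ rounds, and hence at least that much time. The bound on the number of rounds is false for every $c>1-\alpha/2$.
\end{Cor}

The rate never exceeds $2$, so the range of $\alpha$ is the full one. The precision may be a constant that does not depend on $d$. The exponent depends on the rate because a forecaster who tolerates error $\alpha$ can stay on a subset of the simplex of dimension about $(1-\alpha/2)d$. The lower bound says that no forecaster does better.

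The closest earlier technique is the hidden path in the query lower bound for Brouwer fixed points of Hirsch, Papadimitriou and Vavasis \cite{HPV89}. Rubinstein \cite{Rub16} made that construction independent of the dimension with error-correcting codes. Lemma~\ref{lem:path} adapts both ideas. Those constructions concern small displacements. Large rates are closer to the approximate Sperner problem of \cite{GRRS24}, in which only some of the colors need to meet, and we use a different construction to get the sharp exponent. It is built from layered partitions, as in \cite{LS93}, and a freezing step suggested by the online coloring algorithm of \cite{AEL23}. Our forecaster combines the fixed point method of \cite{KF08} with online linear optimization, as in \cite{ABH11}. It runs on the cones that appear in the variable dimension algorithm of \cite{LT79}.

\section{Calibration}\label{sec:cal}

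We write $\|\cdot\|$ for the $\ell_1$ norm, $\Delta_d$ for the set of distributions on $[d]=\{1,\dots,d\}$, and $p(S)=\sum_{i\in S}p_i$. Outcome $i$ is identified with the basis vector $e_i$. In round $t$ a deterministic forecaster, having seen $X_1,\dots,X_{t-1}$, announces $p_t\in\Delta_d$. Then the outcome $X_t$ is revealed.

\medskip\noindent{\bf Weak Calibration:}
We use the definition of \cite{HK12}. A finite triangulation of $\Delta_d$, with vertex set $V$, is \emph{at precision $\eps$} if all its cells have $\ell_1$ diameter less than $\eps$. Let $\omega_v(p)$ be the barycentric coordinate of $p$ at $v\in V$, which is zero if $v$ is not a corner of the cell containing $p$. The functions $\omega_v$ are continuous and nonnegative, and they sum to one. At most $d$ of them are nonzero at any point, and $\omega_v(p)>0$ implies $\|v-p\|\le\eps$.

\begin{Def}
The weak calibration rate after $T$ rounds is
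\[
C_T=\frac1T\sum_{v\in V}\Big\|\sum_{t=1}^T\omega_v(p_t)(X_t-p_t)\Big\|.
\]
Let $T^*(d,\eps,\alpha)$ be the least $T$ for which some triangulation at precision $\eps$ and some deterministic forecaster guarantee $C_T\le\alpha$ on every outcome sequence.
\end{Def}

The forecaster may thus know $T$, choose the triangulation, and compute without limit. We will use the dual form
\begin{equation}\label{eq:dual}
T\,C_T=\max_{\phi_v\in[-1,1]^d}\ \sum_{t=1}^T\sum_{v\in V}\omega_v(p_t)\langle\phi_v,X_t-p_t\rangle .
\end{equation}

\section{Main Result}

\subsection{The number of rounds}

\begin{Thm}\label{thm:main}
For every $\eta>0$ there are $d_0$ and $\eps_0>0$ such that, for all $d\ge d_0$, $\eps\le\eps_0$ and $\alpha\in(0,2)$,
\[
\frac1{\alpha^2}\Big(\frac1\eps\Big)^{(1-\alpha/2-\eta)d}\ \le\ T^*(d,\eps,\alpha)\ \le\ \frac1{\alpha^2}\Big(\frac1\eps\Big)^{(1-\alpha/2+\eta)d}.
\]
\end{Thm}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
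Apply Theorem~\ref{thm:main} with $\eta=|1-\alpha/2-c|/2$. For large $d$, the factor $\eps^{-\eta d}$ exceeds both $\alpha^2$ and $\alpha^{-2}$.
\end{proof}

For a fixed number of outcomes, the exponent is a staircase in $\alpha$.

\begin{Thm}\label{thm:fixed}
Fix $d\ge3$ and $\alpha\in(0,2)$ such that $j<(1-\alpha/2)d<j+1$ for an integer $j\ge2$. Then $T^*(d,\eps,\alpha)=\Theta(\eps^{-j})$ as $\eps\to0$, with constants depending on $d$ and $\alpha$.
\end{Thm}

\subsection{Calibration on a low-dimensional cone}

Both upper bounds come from Algorithm~\ref{alg}. Fix $0\le j\le d-1$. For $q\in\Delta_d$, let $q_{[j+1]}$ be its $(j+1)$-th largest coordinate, and put
\[
\hat q_i=\max\{q_i-q_{[j+1]},0\},\qquad \pi(q)=\hat q+(1-\|\hat q\|)\,(\tfrac1d,\dots,\tfrac1d).
\]
The map $\pi$ is continuous, and $\hat q$ has at most $j$ nonzero coordinates. Let $U$ be the set of vertices $v$ with $\omega_v(\pi(q))>0$ for some $q$.

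\begin{algorithm}[ht]
\caption{Weak calibration on the image of $\pi$}\label{alg}
\begin{algorithmic}
\STATE {\bf Initialize} $\phi_v=0\in\reals^d$ for $v\in U$, and $\lambda=\sqrt{d|U|/(2T)}$.
\FOR{$t=1,\dots,T$}
\STATE Let $H(p)=\sum_{v\in U}\omega_v(p)\phi_v$.
\STATE Find $q\in\Delta_d$ supported on the largest coordinates of $H(\pi(q))$.
\STATE Announce $p_t=\pi(q)$ and observe $X_t$.
\STATE Add $\lambda\,\omega_v(p_t)(X_t-p_t)$ to each $\phi_v$, and project onto $[-1,1]^d$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{Thm}\label{thm:upper}
For every $d$ and $\eps\le1$ there is a triangulation at precision $\eps$ on which, for all $0\le j\le d-1$ and $T\ge1$, Algorithm~\ref{alg} guarantees
\[
C_T\le 2\Big(1-\frac{j+1}d\Big)+\frac{11^d}{\sqrt{\eps^jT}} .
\]
\end{Thm}

\section{Analysis}

This section builds the adversary. We would like a slowly varying map that sends each forecast $p$ to outcomes that $p$ considers unlikely. Brouwer's theorem forces any such map to fail somewhere, so we keep moving the place where it fails. We first show that this suffices, provided that the map changes only a few times at each point and that its failures are hard to predict. We then construct such maps, first for fixed $d$ and then with constants independent of $d$.

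Let $\Delta_d^-=\{x\ge0:\|x\|\le1\}$, and call $x\in\Delta_d^-$ \emph{full} if $\|x\|=1$. Let $\clip(u)=\min\{1,\max\{0,u\}\}$.

\subsection{Schedules}

\begin{Def}
A \emph{schedule} consists of independent random variables $\xi_0,\dots,\xi_N$, an integer $M\ge1$, and maps $f_0,\dots,f_{MN}:\Delta_d\to\Delta_d^-$. The map $f_{Mt}$ depends only on $\xi_t$, and for $Mt<s<M(t+1)$ the map $f_s$ depends only on $(\xi_t,\xi_{t+1})$. Let $\B_t(p)$ be the event that $f_s(p)$ is not full for some $Mt\le s\le M(t+1)$. For parameters $R\ge1$ and $\delta,\beta,\eta>0$, we require the following for all $p$, the first three for every realization:
\begin{itemize}
\item[(S1)] $\|f_s(p)-f_s(q)\|\le\delta$ for all $s$ whenever $\|p-q\|\le\eps$;
\item[(S2)] $f_{s+1}(p)\ne f_s(p)$ for at most $R$ values of $s$;
\item[(S3)] $p\big(\supp f_s(p)\cup\supp f_{s+1}(p)\big)\le\beta$ for all $s$;
\item[(S4)] $\sum_{t=0}^{N-1}\Pr[\B_t(p)]\le\eta$.
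\end{itemize}
The \emph{value} of the schedule is $a=2(1-\beta)-\eps-52R\delta-4\eta$.
\end{Def}

Errors made at $p$ at different times could cancel if $f_s(p)$ changes. The next lemma prevents this by letting time advance at $p$ only as far as is needed to get past the failures at $p$.

\begin{Lem}[Freezing]\label{lem:freeze}
Given a schedule, there are maps $F_0,\dots,F_N:\Delta_d\to\Delta_d^-$, with $F_t$ determined by $\xi_0,\dots,\xi_t$, such that $F=F_N$ satisfies:
\begin{itemize}
\item[(i)] $\|F(p)-F(q)\|\le13R\delta$ whenever $\|p-q\|\le\eps$;
\item[(ii)] $p(\supp F(p))\le\beta$;
\item[(iii)] if $t<N$ and none of $\B_t(p),\dots,\B_{N-1}(p)$ occurs, then $F_t(p)=F(p)$ and $\|F(p)\|\ge1/2$.
\end{itemize}
\end{Lem}

\begin{proof}
Define $f_u$ for real $u\in[0,MN]$ by linear interpolation. Let
\[
\kappa_p(u)=\sum_s\clip(u-s)\,\|f_{s+1}(p)-f_s(p)\|,\qquad
\lambda_p(u)=\clip\big(2-2\|f_u(p)\|\big).
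\]
Thus $\kappa_p$ is the arc length of the curve $u\mapsto f_u(p)$, and $\kappa_p\le2R$. Put
\[
\sigma_t(p)=\max_{u\le Mt}\lambda_p(u)\kappa_p(u).
\]
This lies in $[0,\kappa_p(Mt)]$, so there is a largest $\tau_t(p)\le Mt$ with $\kappa_p(\tau_t(p))=\sigma_t(p)$. Set $F_t(p)=f_{\tau_t(p)}(p)$. Then (ii) follows from (S3).

For (i), at most $2R$ terms are nonzero in $\kappa_p$ or $\kappa_q$, and corresponding terms differ by at most $2\delta$. So $|\kappa_p-\kappa_q|\le4R\delta$. Also $|\lambda_p-\lambda_q|\le2\delta$, and hence $|\sigma_N(p)-\sigma_N(q)|\le8R\delta$. With $\tau=\tau_N(p)$ and $\tau'=\tau_N(q)$,
\[
\|F(p)-F(q)\|\le\|f_\tau(p)-f_\tau(q)\|+|\kappa_q(\tau)-\kappa_q(\tau')|\le\delta+4R\delta+8R\delta .
\]

For (iii), the hypothesis gives $\lambda_p(u)=0$ for $u\ge Mt$, so $\sigma_N(p)=\sigma_t(p)$. The curve has length zero between $\tau_t(p)$ and $\tau_N(p)$, so $F_t(p)=F(p)$. If $\tau_t(p)=Mt$, this vector is full. Otherwise every $u\in(\tau_t(p),Mt]$ has $\kappa_p(u)>\sigma_t(p)\ge\lambda_p(u)\kappa_p(u)$. Then $\lambda_p(u)<1$, that is, $\|f_u(p)\|>1/2$. Now let $u$ decrease to $\tau_t(p)$.
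\end{proof}

\begin{Lem}\label{lem:adv}
Suppose there is a schedule of value $a>0$. Fix any triangulation at precision $\eps$ and any forecaster.
\begin{itemize}
\item[(a)] If $T\le N$, some outcome sequence gives $C_T\ge a$.
\item[(b)] Suppose also that there are non-random sets $E_0,\dots,E_{N-1}\subseteq\Delta_d$ and $\nu\in(0,1]$ with these properties: $\B_t(p)$ is impossible for $p\notin E_t$; every point is within distance $\eps$ of at most $R$ of the sets; and $1-\|p\|_2^2\ge\nu$ on each set. If $T\ge N$, some outcome sequence gives
\[
C_T\ge\frac{a\nu}{60d}\sqrt{\frac N{RT}} .
\]
\end{itemize}
\end{Lem}

\begin{proof}
It suffices to bound $\E C_T$ for random outcomes. Let $S_v=\supp F(v)$. In \eqref{eq:dual}, take $\phi_v$ to be $+1$ on $S_v$ and $-1$ elsewhere. A round with forecast $p$ and outcome $X$ then contributes the gain
\[
2\sum_v\omega_v(p)\big(X(S_v)-p(S_v)\big)\ \ge\ -2 .
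\]
To \emph{steer with $F_t$} means to draw $X$ from $F_t(p)/\|F_t(p)\|$, or arbitrarily if $F_t(p)=0$. Condition on all the $\xi$'s and on the earlier outcomes, and suppose that none of $\B_t(p),\dots,\B_{N-1}(p)$ occurs. For each $v$ with $\omega_v(p)>0$, Lemma~\ref{lem:freeze} gives
\[
\Pr[X(S_v)=0]\le2\|F(p)-F(v)\|\le26R\delta,\qquad p(S_v)\le\beta+\eps/2 .
\]
So the conditional expected gain is at least $a+4\eta$, a number that is at most $2$. Consequently, if those events have probability at most $\eta$ given the earlier outcomes, then steering has expected gain at least $a$ given the earlier outcomes.

(a) In round $t+1$, steer with $F_t$. The earlier outcomes are independent of $\xi_t,\dots,\xi_N$, so (S4) applies. Every round has expected gain at least $a$.

(b) Split the rounds into epochs $t=0,\dots,N-1$ of length at most $K=\lceil T/N\rceil\le2T/N$. In epoch $t$, steer with $F_t$ if the forecast $p$ is outside $E_t$. Otherwise draw $X$ from $p$, and call this a noise round. Let $T_1$ be the number of steering rounds. In such a round $\B_t(p)$ is impossible, and the later events depend only on $\xi_{t+1},\dots,\xi_N$, which are independent of the earlier outcomes. Noise rounds have expected gain zero. Hence
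\begin{equation}\label{eq:steer}
\E[T\,C_T]\ge a\,\E T_1 .
\end{equation}

Let $Y_v$ be the sum of $\omega_v(p)(X-p)$ over the noise rounds. It is the final value of a martingale with at most $Q=RK$ nonzero increments. Each increment has Euclidean norm at most $\sqrt2$ and conditional second moment $\omega_v(p)^2(1-\|p\|_2^2)\le1$. Since $\sum_v\omega_v(p)^2\ge1/d$,
\[
\sum_v\E\|Y_v\|_2^2\ge\frac\nu d\,(T-\E T_1).
\]
By Doob's inequality, the Euclidean norm of the martingale reaches $\sqrt Q$ with probability at most $\E\|Y_v\|_2/\sqrt Q$. Given the history up to the first such time, the mean of $\|Y_v\|_2^2$ is at most $(\sqrt Q+\sqrt2)^2+Q\le7Q$. If there is no such time, then $\|Y_v\|_2^2\le\sqrt Q\|Y_v\|_2$. Therefore $\E\|Y_v\|_2^2\le8\sqrt Q\,\E\|Y_v\|_2$. With $\mu=\nu/(8d\sqrt Q)\le1$, we get
\[
\E[T\,C_T]\ge\sum_v\E\|Y_v\|-2\E T_1\ge\mu T-3\E T_1 .
\]
Together with \eqref{eq:steer}, this gives $\E C_T\ge\mu a/(a+3)\ge\mu a/5$. Finally, $Q\le2RT/N$.
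\end{proof}

\subsection{Fallbacks and the snake order}

For $x,x'\in\Delta_d^-$, let $x\then x'=x+(1-\|x\|)x'$. Here $x'$ is a fallback that supplies the mass missing from $x$. The operation is associative. A product $x_1\then\dots\then x_B$ is full exactly when some factor is full, and it does not depend on the factors after a full one. Since $\|x\then y-x'\then y'\|\le2\|x-x'\|+\|y-y'\|$, the product is $2$-Lipschitz in each factor. We also write $[x]_c=x/\max\{\|x\|,c\}$. This map is $(2/c)$-Lipschitz, and $[x]_c$ is full exactly when $\|x\|\ge c$.

The \emph{snake order} lists $[n]^B$ as $s(0),\dots,s(n^B-1)$. The first coordinate increases from $1$ to $n$. For each of its values, the remaining coordinates run through their own snake order, alternately forward and backward. Each step changes one coordinate by one. Given $b$, the first $b-1$ coordinates, and $k<n$, exactly one step moves coordinate $b$ between $k$ and $k+1$.

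\subsection{A schedule for a fixed number of outcomes}

We use $j$ thresholds, each slightly above $1/d$. Each one selects the first outcome whose probability lies below it. The selection fails only when all $j$ thresholds are near coordinates of $p$. The thresholds move in snake order, and a random perturbation makes the failures unpredictable.

\begin{Lem}\label{lem:fixed}
Let $2\le j\le d-1$ and $\eta\in(0,1)$. There is $c=c(d,j,\eta)>0$ such that for every $\eps\le c/2$ there is a schedule with $N=\lfloor c/\eps\rfloor^j-1$, $\beta=j/d+\eta$ and $R\delta\le\eta$.
\end{Lem}

\begin{proof}
Put $W=\lceil4(8d)^{2j}/\eta\rceil$, $M=3W$, $R=2M(8d)^j$ and $c=\eta^2/(4jRdW)$. Put $n=\lfloor c/\eps\rfloor$, $h=\eta/(dn)$ and $\rho=h/W$. Distances in $\reals^j$ are measured in $\ell_\infty$.

Let $s(t)$ be the snake order on $[n]^j$, and let $\gamma(t)\in\reals^j$ have coordinates $1/d+h(s_b(t)-1)$. Let $\xi_t$ be uniform on $[0,h]^j$. Interpolate linearly to obtain $\gamma(u)$ and $\xi(u)$ for $u\in[0,N]$. With $\Lambda(p)=\{p_1,\dots,p_d\}^j$, define
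\[
\chi(p,u)=\clip\Big(3-\frac{\dist(\gamma(u),\Lambda(p))}h\Big),\qquad
\theta(p,u)=\gamma(u)+\chi(p,u)\,\xi(u).
\]
All coordinates of $\theta$ lie in $[1/d,(1+\eta)/d]$. For a number $x\ge1/d$, let $\ell(p,x)$ be the first $i$ with $p_i\le x$, and let
\[
Z(p,x)=\clip\Big(\frac{\min_i|x-p_i|}\rho-1\Big)\,e_{\ell(p,x)} .
\]
Finally, set $f_s(p)=Z(p,\theta_1)\then\dots\then Z(p,\theta_j)$, where $\theta=\theta(p,s/M)$. Note that if $Z(p,x)\ne0$, then changing each $x-p_i$ by at most $\rho$ leaves $\ell(p,x)$ unchanged.

(S1) Let $\delta=4j\eps/\rho$. The choice of $c$ gives $R\delta\le\eta$, and in particular $2\eps\le\rho$. Moving $p$ by $\eps$ changes $\chi$ by at most $\eps/h$, and so changes each $\theta_b-p_i$ by at most $2\eps$. Each factor then moves by at most $2\eps/\rho$, and the product by at most $\delta$.

(S2) Call $t$ \emph{close} if $\dist(\gamma(t),\Lambda(p))<4h$. At most $(8d)^j$ integers are close. If $t$ is not close, then $\theta=\gamma$ on $[t,t+1]$, and only one coordinate $b$ moves. The product can then change only if each earlier coordinate is within less than $2\rho$ of some $p_i$, and coordinate $b$ passes within less than $2\rho$ of some $p_i$. As $4\rho\le h$, this leaves at most $d$ values for each earlier coordinate and at most $2d$ moves for coordinate $b$. So it happens for at most $\sum_{b\le j}2d^b\le(8d)^j$ values of $t$. Each $t$ accounts for at most $M$ changes.

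(S3) The map $u\mapsto\theta(p,u)$ is $3h$-Lipschitz, so $\theta$ moves by at most $\rho$ from $s$ to $s+1$. Each factor therefore contributes at most one outcome to the union of the two supports. That outcome has probability at most $(1+\eta)/d$.

(S4) Suppose that $f_s(p)$ is not full, with $u=s/M\in[t,t+1]$. Then $\dist(\theta,\Lambda(p))<2\rho$, so $\dist(\gamma(u),\Lambda(p))<2h$. Hence $t$ is close, $\chi=1$, and $\gamma(u)+\xi(u)$ is within $2\rho$ of $\Lambda(p)$. The coordinates of $\xi(u)$ are independent, with densities at most $2/h$. So the last event has probability at most $(8d/W)^j$. Using $j\ge2$,
\[
\sum_t\Pr[\B_t(p)]\le(8d)^j(M+1)(8d/W)^j\le4(8d)^{2j}/W\le\eta .\qedhere
\]
\end{proof}

\subsection{A schedule for many outcomes}\label{sec:many}

In Lemma~\ref{lem:fixed}, $R$ grows exponentially with $j$. To get constants independent of $d$, we replace the $j$ factors by a bounded number of factors, each of which selects many outcomes at once. We construct two families of maps. The first has the optimal number of members for the probability that it uses, but it changes at every step. The second rarely changes, but it has far fewer members for the probability that it uses. We then combine them.

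Fix $\eta\in(0,1/100)$. From now on, constants and the meaning of ``large'' depend only on $\eta$ and on the displayed parameters $r$ and $c$, which will be functions of $\eta$.

\medskip\noindent{\bf Groups.}
For $r\le d$, form $m=\lfloor d/r\rfloor\ge d/(2r)$ disjoint groups of $r$ outcomes. Write $p_{g,i}$ for the probability of outcome $i$ in group $g$, and let
\[
y_{g,i}(p)=\frac{2d}\eta\Big(p_{g,i}-\frac1r\sum_{i'}p_{g,i'}\Big).
\]
Given thresholds $\theta\in[1,2]^{m\times r}$, let $\ell(g)$ be the first outcome of group $g$ with $y_{g,i}\le\theta_{g,i}$. There is one, since some $y_{g,i}\le0$. For an integer $k\ge1$, put
\[
w_g=\prod_{i=1}^r\min\{1,k|y_{g,i}-\theta_{g,i}|\},\qquad
\zeta_k(p,\theta)=\frac1m\sum_gw_g\,e_{\ell(g)} .
\]
The probability of $\ell(g)$ exceeds the average in its group by at most $\eta/d$. Hence
\begin{equation}\label{eq:mass}
p(\supp\zeta_k(p,\theta))\le(1+\eta)/r .
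\end{equation}
We also have
\begin{align}
\frac1m\sum_{g,i}|y_{g,i}(p)-y_{g,i}(p')|&\le\frac{8r}\eta\|p-p'\|,\label{eq:ylip}\\
\|\zeta_k(p,\theta)-\zeta_k(p',\theta')\|&\le\frac km\sum_{g,i}\big(|y_{g,i}(p)-y_{g,i}(p')|+|\theta_{g,i}-\theta'_{g,i}|\big).\label{eq:zlip}
\end{align}
To check \eqref{eq:zlip}, consider one group. If $\ell(g)$ is the same for both inputs, use that $w_g$ is $k$-Lipschitz in each difference $y_{g,i}-\theta_{g,i}$. If not, one of these differences changes sign, and $w_g+w'_g$ is at most $k$ times its change.

\medskip\noindent{\bf The first family.}
Let $\Gamma=\{1+1/n,1+2/n,\dots,2\}$. A vector $\theta\in\Gamma^m$ assigns the same threshold to all outcomes of a group. Put $P(p,\theta)=[\zeta_n(p,\theta)]_\eta$, which is $O(n)$-Lipschitz in $p$.

\begin{Lem}\label{lem:code}
Let $n$ be large and $L=\lfloor n^{(1-3\eta)m}\rfloor$.
\begin{itemize}
\item[(a)] For each $p$ and uniformly random $\theta\in\Gamma^m$, the vector $P(p,\theta)$ is full except with probability at most $n^{-(1-2\eta)m}$.
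\item[(b)] There are $\theta^1,\dots,\theta^L\in\Gamma^m$ such that, for every $p$, at most $\lceil3r/\eta\rceil$ of the vectors $P(p,\theta^s)$ are not full.
\end{itemize}
\end{Lem}

\begin{proof}
Given $p$, there is a set $\Gamma_g\subseteq\Gamma$ of size $2r$ outside which the threshold $\theta_g$ gives $w_g=1$. If $P(p,\theta)$ is not full, then $w_g<1$, and so $\theta_g\in\Gamma_g$, for more than $(1-\eta)m$ groups. For fixed sets $\Gamma_g$ and $n^\eta\ge4r$, this has probability at most
\[
2^m(2r/n)^{(1-\eta)m}\le n^{-(1-2\eta)m}.
\]
This proves (a). For (b), choose the $\theta^s$ independently and let $J=\lceil3r/\eta\rceil$. There are at most $n^{2rm}$ choices of $(\Gamma_g)_g$. The probability that, for one of these choices, $J$ of the $\theta^s$ have the above property is at most $n^{2rm}(Ln^{-(1-2\eta)m})^J\le n^{2rm-\eta mJ}<1$.
\end{proof}

\noindent{\bf The second family.}
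Here the thresholds will depend on $p$, and are chosen to keep away from $y(p)$. For $y\in\reals^m$ and $w\in[0,1]^m$, we measure the pair $(y,w)$ by the norm $\frac1m\sum_g(|y_g|+|w_g|)$. We write $\bar w=\frac1m\sum_gw_g$, and define a pseudometric on $\reals^m$ by
\[
D_w(x,x')=\frac1m\sum_gw_g\min\{1,k|x_g-x'_g|\}.
\]

\begin{Lem}\label{lem:path}
Let $c\in(0,1]$, let $k$ and $m$ be large, and let $L+3\le k^{cm/20}$. There are maps $\Theta_1,\dots,\Theta_L:\reals^m\times[0,1]^m\to[1,2]^m$, which are $O(k)$-Lipschitz into $\ell_\infty$, with the following property. Whenever $\bar w\ge c$, the set $[L]$ splits into at most three intervals on which $\Theta_s(y,w)$ is constant in $s$, and each interval either is a singleton or has $D_w(y,\Theta_s(y,w))\ge c/20$.
\end{Lem}

\begin{proof}
\emph{The path.} We choose $z_0,\dots,z_{L+2}\in[1,2]^m$, with edges $I_i=[z_i,z_{i+1}]$, such that:
\begin{itemize}
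\item[$(*)$] If $x\in I_i$, and $x'$ is a convex combination of at most three points $z_l$ with $l\notin\{i,i+1\}$, then $|x_g-x'_g|\ge1/k$ for all but at most $cm/2$ coordinates $g$.
\end{itemize}
Independent uniform points work. Indeed, $x-x'$ is a combination of at most five of the points, with coefficients in $[-1,1]$, one of which is at least $1/2$. Rounding the coefficients to the nearest multiples of $1/(10k)$ preserves these facts and changes each coordinate by less than $1/k$. A fixed rounded combination has independent coordinates with densities at most $2$. So the probability that more than $cm/2$ of them are below $2/k$ in absolute value is at most $2^m(8/k)^{cm/2}$. There are at most $(L+3)^5(21k)^5$ rounded combinations, and $k^{cm/4}(21k)^5\,2^m(8/k)^{cm/2}<1$ for large $k$ and $m$.

\emph{The maps.} It suffices to work on the convex set $\{\bar w\ge c\}$. Each coordinate of $\Theta_s$ then extends to all $(y,w)$ with the same Lipschitz constant \cite{McS34}, and we truncate the extension to $[1,2]$.

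Let $\rho=c/20$. Points $x,x'$ as in $(*)$ have $D_w(x,x')\ge10\rho$. Let $\gamma(u)$ be the piecewise linear path with $\gamma(i)=z_i$, held constant outside $[0,L+2]$. Let $D_i=\min_{x\in I_i}D_w(y,x)$ and $D=\min_iD_i$. These are $k$-Lipschitz functions of $(y,w)$. By $(*)$, at most two edges have $D_i<5\rho$, and if there are two they are consecutive. If $D\ge4\rho$, set $\Theta_s=z_0$. Otherwise set
\begin{gather*}
\tau=\frac{\sum_ii\,\max\{4\rho-D_i,0\}}{\sum_i\max\{4\rho-D_i,0\}},\qquad
x^*=\gamma\big(\tau-2+5\clip(2-D/\rho)\big),\\
\Theta_s=z_0+\clip(s-\tau)\,\clip(3-D/\rho)\,(x^*-z_0).
\end{gather*}
On the open set $\{D>3\rho\}$ the map $\Theta_s$ is constant. Near any point with $D<3.5\rho$, only two consecutive indices occur in $\tau$, and its denominator is at least $\rho/2$. So $\Theta_s$ is locally $O(k)$-Lipschitz with a uniform constant, and hence $O(k)$-Lipschitz by convexity.

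\emph{The intervals.} If $D\ge3\rho$, then $\Theta_s=z_0$ for all $s$, and $D_w(y,z_0)\ge D$. Assume that $D<3\rho$, and let $I_i$ be a nearest edge, so that $|\tau-i|\le1/2$. Split $[L]$ into the intervals $s\le\tau$, $\tau<s<\tau+1$, and $s\ge\tau+1$. The middle one has at most one element, and $\Theta_s$ is constant on each of the others. We check that $D_w(y,\Theta_s)\ge\rho$ on those two.
\begin{itemize}
\item If $s\le\tau$, then $i\ge1$ and $\Theta_s=z_0$. By $(*)$, the distance is at least $10\rho-3\rho$.
\item If $s\ge\tau+1$ and $D\le\rho$, then $\Theta_s=\gamma(\tau+3)$ with $\tau+3\le L+2$. This point involves only vertices of index at least $i+2$. By $(*)$, the distance is at least $9\rho$.
\item If $s\ge\tau+1$ and $\rho\le D\le2\rho$, then $\Theta_s$ lies on the path, so the distance is at least $D$.
\item If $s\ge\tau+1$ and $2\rho\le D<3\rho$, then $\Theta_s\in[z_0,\gamma(\tau-2)]$. For $i=0$ this is $z_0$, at distance at least $D$. For $i\ge1$ it involves at most three vertices, all of index less than $i$, so the distance is at least $7\rho$.\qedhere
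\end{itemize}
\end{proof}

\begin{Lem}\label{lem:stable}
There are constants $c_*>0$ and $R_0$ such that, for large $n$ and $d$ and every $L\le n^{c_*d}$, there are $O(n)$-Lipschitz maps $A_1,\dots,A_L:\Delta_d\to\Delta_d^-$ with $p(\supp A_s(p))\le\eta$ and the following property. For each $p$, the set $[L]$ splits into at most $R_0$ intervals on which $A_s(p)$ is constant, and each interval either is a singleton or has $A_s(p)$ full.
\end{Lem}

\begin{proof}
Use groups of size $r=\lceil2/\eta\rceil$. Put $c_i=20^{-i}$, $k=\lfloor n^{1/(2r)}\rfloor$ and $c_*=c_r/(16r^2)$. For large $n$ and $d$ we have $L+3\le k^{c_rm}$. So for each $i\in[r]$, Lemma~\ref{lem:path} with $c=c_{i-1}$ provides maps $\Theta^i_s$. Given $p$ and $s$, start from $w^0=(1,\dots,1)$, and for $i=1,\dots,r$ set
\[
\theta_{\cdot,i}=\Theta^i_s\big(y_{\cdot,i}(p),w^{i-1}\big),\qquad
w^i_g=w^{i-1}_g\min\{1,k|y_{g,i}(p)-\theta_{g,i}|\}.
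\]
Let $A_s(p)=[\zeta_k(p,\theta)]_{c_r}$. The bound on the support is \eqref{eq:mass}.

By \eqref{eq:ylip} and induction, $\theta_{\cdot,i}$ is $O(k^{2i-1})$-Lipschitz in $p$, and $w^i$ is $O(k^{2i})$-Lipschitz in the norm $\frac1m\|\cdot\|$. By \eqref{eq:zlip}, $A_s$ has Lipschitz constant $O(k^{2r})=O(n)$.

Fix $p$. We claim that $[L]$ splits into at most $3^i$ intervals on which $\theta_{\cdot,1},\dots,\theta_{\cdot,i}$ are constant, each of which is a singleton or has $\bar w^i\ge c_i$. This is clear for $i=0$. For the inductive step, keep the singletons. On every other interval $w^{i-1}$ is constant with $\bar w^{i-1}\ge c_{i-1}$. We split that interval by Lemma~\ref{lem:path}, noting that $\bar w^i=D_{w^{i-1}}(y_{\cdot,i},\theta_{\cdot,i})$. Since $\|\zeta_k(p,\theta)\|=\bar w^r$, the lemma follows with $R_0=3^r$.
\end{proof}

\noindent{\bf Combining the families.}
Each factor of the schedule will use the second family, except at the few steps where one of the families fails. Only the last active factor ever pays for the larger support of the second family.

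From now on, $r=\lceil\max\{1/c_*,1/\eta\}\rceil$ and $m=\lfloor d/r\rfloor$. The first family is built with these values, and $L=\lfloor n^{(1-3\eta)m}\rfloor\le n^{c_*d}$.

\begin{Lem}\label{lem:many}
There are constants $c>0$ and $R$ such that the following holds for large $d$, small $\eps$, $n=\lfloor c/\eps\rfloor$, and every $B\in[r]$. There is a schedule with $N=L^B-1$, $\beta=B/r+7\eta$ and $R\delta\le\eta$ that satisfies the hypothesis of Lemma~\ref{lem:adv}(b) with $\nu=(\eta/2d)^2$.
\end{Lem}

\begin{proof}
Take $P_s=P(\cdot,\theta^s)$ from Lemma~\ref{lem:code} and $A_s$ from Lemma~\ref{lem:stable}. Define, pointwise in $p$,
\[
\mu_s=\clip\big(2\min\{\|A_s\|,\|P_s\|\}-1\big),\qquad
Z_s=\mu_s[A_s]_{1/2}+(1-\mu_s)[P_s]_{1/2}.
\]
These maps are $O(n)$-Lipschitz. If $\mu_s>0$, then $Z_s$ is full. Therefore:
\begin{equation}\label{eq:notfull}
\text{if $Z_s$ is not full, then $P_s$ is not full and $\supp Z_s=\supp P_s$.}
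\end{equation}
If $A_s$ and $P_s$ are both full, then $Z_s=A_s$. So there is a constant $R_1\ge1$ such that, at each $p$, at most $R_1$ indices have $Z_s$ not full, and at most $R_1$ indices have $Z_s\ne Z_{s+1}$.

Let $s(t)$ be the snake order on $[L]^B$, and let $\xi_t$ be uniform on $\Gamma^m$. The schedule has $M=1$ and
\[
\Phi_t=Z_{s_1(t)}\then\dots\then Z_{s_B(t)},\qquad f_t=[\Phi_t]_{1/2}\then P(\cdot,\xi_t).
\]
Note that $\Phi_t$ is not random, and that $\Phi_t(p)$ is full for all but at most $R_1^B$ values of $t$. Put $R=(r+2)R_1^r$.

(S1) Both $\Phi_t$ and $f_t$ are $O(n)$-Lipschitz. Choose $c$ so small that moving $p$ by $\eps$ moves each of them by at most $\delta=\eta/R$.

(S2) Suppose that step $t$ moves coordinate $b$ between $k$ and $k+1$. Then $\Phi_t(p)$ changes only if the first $b-1$ factors are not full and $Z_k(p)\ne Z_{k+1}(p)$. This happens for at most $\sum_{b\le B}R_1^b\le BR_1^B$ steps. Apart from these steps, $f_t(p)$ changes only if $\Phi_t(p)$ or $\Phi_{t+1}(p)$ is not full. The total is at most $R$.

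(S3) By \eqref{eq:notfull}, the support of $\Phi_t(p)$ is covered by the supports of $P_{s_1(t)}(p),\dots,P_{s_B(t)}(p)$ and of at most one $A_s(p)$, namely the one in the first full factor. The tuples $s(t)$ and $s(t+1)$ differ in one place. So the supports of $f_t(p)$ and $f_{t+1}(p)$ are covered by $B+3$ supports of the form $\supp P(p,\theta)$ and two of the form $\supp A_s(p)$. By \eqref{eq:mass}, their total probability is at most $(B+3)(1+\eta)/r+2\eta\le B/r+7\eta$.

(S4) If $f_t(p)$ is not full, then neither $\Phi_t(p)$ nor $P(p,\xi_t)$ is full. By Lemma~\ref{lem:code}(a), $\sum_t\Pr[\B_t(p)]\le2R_1^Bn^{-(1-2\eta)m}$. This is at most $\eta$ for small $\eps$.

Finally, let $E_t$ be the set of $p$ with $\min\{\|\Phi_t(p)\|,\|\Phi_{t+1}(p)\|\}<1/2$. Outside $E_t$, both $f_t$ and $f_{t+1}$ are full. If $v$ is within $\eps$ of $E_t$, then $\Phi_t(v)$ or $\Phi_{t+1}(v)$ is not full, because $\delta<1/2$. This holds for at most $2R_1^B\le R$ values of $t$. If $p\in E_t$, then some $P_s(p)$ is not full by \eqref{eq:notfull}, so more than $(1-\eta)m\ge1$ groups have $w_g<1$. Each such group has an outcome with $y_{g,i}>1$, and hence $p_{g,i}>\eta/(2d)$. Two such outcomes give $1-\|p\|_2^2\ge\nu$.
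\end{proof}

\section{Proofs (of Theorems~\ref{thm:main}, \ref{thm:fixed} and \ref{thm:upper})}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $k=\lfloor d/\eps\rfloor+1$, and use the edgewise subdivision of order $k$ \cite{EG00}. This is the Freudenthal triangulation in the coordinates $k(p_1+\dots+p_i)$. Its vertices are the points of $\Delta_d\cap\frac1k\mathbb Z^d$. In these coordinates, two vertices of a cell differ by a $0/1$ vector or its negative. So two points of a cell differ by at most $1/k$ in each $p_i$, and the cells have diameter at most $d/k<\eps$.

We first bound $|U|$. Each $\pi(q)$ has equal coordinates outside some set $I$ of size $j$. If $v$ is a corner of its cell, the integers $kv_i$ with $i\notin I$ lie in an interval of length $2$. Each is then within $2$ of their average, which is determined by $(kv_i)_{i\in I}$. Since $k+j\le2d/\eps$,
\[
|U|\le\binom dj\binom{k+j}j5^d\le10^d\,\frac{(2d/\eps)^j}{j!}\le(20e)^d\eps^{-j}\le55^d\eps^{-j}.
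\]

Next, the required $q$ exists. By Brouwer's theorem, some $q\in\Delta_d$ equals the Euclidean projection of $q+H(\pi(q))$ onto $\Delta_d$. Such a $q$ maximizes $\langle H(\pi(q)),\cdot\rangle$ over $\Delta_d$, so it is supported on the largest coordinates.

Let $S=\supp q$ and $p=\pi(q)$. If $|S|\le j$, then $p=q$ and $p(S)=1$. Otherwise
\[
p(S)=\|\hat q\|+(1-\|\hat q\|)|S|/d\ge(j+1)/d .
\]
The entries of $H(p)$ lie in $[-1,1]$ and are maximal on $S$. So for every outcome $X$,
\[
\langle H(p),X-p\rangle\le\max_iH_i(p)-\langle H(p),p\rangle\le2(1-p(S))\le2\Big(1-\frac{j+1}d\Big).
\]
The left side is the gain of the current vectors $\phi_v$ in one round of \eqref{eq:dual}. The algorithm runs projected gradient ascent on these gains. The domain has Euclidean radius $\sqrt{d|U|}$ and the gradients have norm at most $\sqrt2$, so the regret is at most $\sqrt{2d|U|T}$ \cite{Zin03}. Now use \eqref{eq:dual} and $2d\cdot55^d\le121^d$.
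\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
The hypothesis says that $2(1-\frac{j+1}d)<\alpha<2(1-\frac jd)$. The first inequality and Theorem~\ref{thm:upper} give $T^*=O(\eps^{-j})$. The schedule of Lemma~\ref{lem:fixed} has value at least $2(1-j/d)-58\eta-\eps$. By the second inequality, this exceeds $\alpha$ for a suitable $\eta$ and all small $\eps$. Lemma~\ref{lem:adv}(a) then gives $T^*\ge\lfloor c/\eps\rfloor^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x=1-\alpha/2$. We may assume that $\eta<1/100$.

For the upper bound, take $j=\min\{d-1,\lfloor(x+\eta/2)d\rfloor\}$. Then
\[
\alpha-2\Big(1-\frac{j+1}d\Big)\ge\min\{\alpha,\eta\}\ge\alpha\eta/2 .
\]
Theorem~\ref{thm:upper} gives $T^*\le8\cdot121^d(\alpha\eta)^{-2}\eps^{-j}$. For small $\eps$, this is at most $\alpha^{-2}\eps^{-(x+\eta)d}$.

We prove the lower bound with $50\eta$ in place of $\eta$, which suffices. If $x\le50\eta$, then $\alpha>1$ and the claimed bound is less than $1$. Otherwise apply Lemma~\ref{lem:many} with $B=\lfloor(x-36\eta)r\rfloor\in[r]$. For $\eps\le\eta$, the schedule has value
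\[
a\ge2(1-B/r)-71\eta\ge\alpha+\eta .
\]
Lemma~\ref{lem:adv}(a) shows that $T^*>N$. Lemma~\ref{lem:adv}(b), with $T=T^*$, then gives
\[
\alpha\ge\frac{\eta\nu}{60d}\sqrt{\frac N{RT^*}},\qquad\text{so}\qquad T^*\ge\frac N{O(d^6)\,\alpha^2}.
\]
We have $B/r\ge x-37\eta$. For large $d$ and small $\eps$, we also have $m\ge(1-\eta)d/r$, $L\ge n^{(1-4\eta)m}$ and $n\ge\eps^{-(1-\eta)}$. Hence
\[
2N\ge L^B\ge\eps^{-(1-6\eta)(x-37\eta)d}\ge\eps^{-(x-43\eta)d}.
\]
The factor $O(d^6)$ is absorbed by $\eps^{-7\eta d}$, so $T^*\ge\alpha^{-2}\eps^{-(x-50\eta)d}$. No constant or threshold depends on $\alpha$.
\end{proof}

\section{Discussion and Open Problems}

The cost of weak calibration is already statistical: the forecaster needs exponentially many observations, whatever its computing power. Our adversary uses only the announced forecast. So the same lower bounds hold, in expectation, for a randomized forecaster whose forecast is seen before the outcome is chosen. If it is not seen, polynomially many rounds suffice at any constant error \cite{Pen25,FM26}. We leave the following questions open.
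\begin{itemize}
\item Theorem~\ref{thm:fixed} omits the rates at which $(1-\alpha/2)d$ is an integer. It also omits the range $2-4/d<\alpha<2-2/d$, where $j=1$ and our proof of (S4) fails. (For $\alpha\ge2-2/d$, the uniform forecast suffices.)
\item The threshold $\eps_0$ in Corollary~\ref{cor:intro} is very small. For which constant pairs $(\eps,\alpha)$ is $T^*$ exponential in $d$?
\item Algorithm~\ref{alg} finds a fixed point in every round, and we have bounded only its number of rounds. Can the exponent $(1-\alpha/2)d$ also be attained in total running time?
\end{itemize}

\end{document}
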